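\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\bn}{{\bf n}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\title{What is the range of the interactions in quantum glasses?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a perfect elastic host, tunneling modes whose two states are related by inversion interact as $1/R^5$, and couple to rotational modes as $1/R^4$. We study a random array of defects which also alter the local elastic moduli, working to all orders in the coupling and in the modulus mismatch. Under a mild non-degeneracy condition, we prove that at every concentration $0<x<1$ a finite fraction of the inversion modes carry an elastic dipole and interact as $1/R^3$. For small $x$ we derive the whole crossover between the two laws, with an error bound. It occurs at $R_*\sim x^{-4/3}$, far beyond the mean defect spacing. The dipole and the random field of a typical mode obey an explicit joint stable law of index $3/4$. Their product in the tunneling strength is however controlled by rare mirror-symmetric pairs. When these exist and the frozen orientations are independent, it is linear in $x$, with a coefficient which we express as a sum over pairs.
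\end{abstract}

\maketitle

\section{Introduction}

Below a few kelvin, glasses and many disordered crystals absorb sound at a rate which varies little from one material to another \cite{PLT}. The absorbers are tunneling defects, and many explanations of this regularity rest on the elastic interactions between them \cite{BH}. The range of these interactions is therefore a basic input. Here we determine it in a model where the defects both strain the solid and change its stiffness, without expanding in either effect.

After recalling earlier work, we set up the model and bound its elastic response (section II). Section III treats arbitrary concentrations. Section IV treats the dilute system, where the interactions and random fields can be found explicitly.

\subsection{Interactions in a perfect host}

Schechter and Stamp \cite{SS08} separated the motion of a defect into rotations $S$, which couple to the strain, and inversions $\tau$, which couple only to its gradient. At second order in these couplings they obtained
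\begin{equation}
U^{SS}\sim R^{-3},\qquad U^{S\tau}\sim R^{-4},\qquad U^{\tau\tau}\sim R^{-5},
\label{old}
\end{equation}
together with random fields on both variables. They expected higher orders to mix these terms, and left that problem open.

\subsection{The effect of disorder}

The same authors later argued, from a third-order calculation with three defects, that disorder gives a $\tau$ mode a linear strain coupling, so that all three interactions fall off as $R^{-3}$ \cite{SS13}. They estimated this coupling to be of order $x^{4/3}$ at small concentration $x$. They also noted that it is correlated with the bias of the mode, and left open whether a universal tunneling strength survives this correlation. Numerical work on KBr:CN supports the induced coupling and the change of power law \cite{GS,CBS}.

There is also a mathematical literature. Bella, Giunti and Otto showed that a localized source in a fixed random medium looks from afar like a dressed multipole \cite{BGO1,BGO2}. These general theorems allow the dressed dipole to vanish, and their remainders are larger than $R^{-5}$, so they do not connect with (\ref{old}). Stable laws for independently superposed defect fields are classical \cite{Sto}, as is the dipole which a strain induces in an elastic inhomogeneity \cite{Esh}.

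\subsection{The questions addressed here}

Three questions remain. Does the induced dipole survive to all orders? How does (\ref{old}) turn into an $R^{-3}$ law? And what does the correlation between bias and dipole do to the acoustic response?

We answer the first, for all $0<x<1$, in Eq.~(\ref{nonzero}). We answer the second in Eqs.~(\ref{St}) and (\ref{tt}), which give both interactions throughout the crossover. The third is answered by the joint distribution (\ref{stable}) and the pair formula (\ref{W}). The exponent $4/3$ and the idea of an induced dipole belong to Ref.~\cite{SS13}, and the far-field form (\ref{far}) to Ref.~\cite{BGO1}. To our knowledge the five results just listed are new.

\section{Defects in an Elastic Medium}

\subsection{The model}

We set the lattice constant to one. Each site $j\in\mathbb Z^3$ independently holds a defect ($n_j=1$) with probability $x\in(0,1)$. The defect fills a core $B_j$, a ball of fixed radius less than $1/2$. In terms of the strain $e=e(u)$ of the displacement $u$, the energy is
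\begin{equation}
H=\int\Big(\tfrac12\,e:C:e-\sigma:e\Big)d^3y,\qquad
C=C_0+\sum_jn_jV_j,\qquad \sigma=\sum_jn_j\sigma_j .
\label{H}
\end{equation}
The mismatch $V_j(y)=V(y-j)$ is bounded, even about $j$, and supported in $B_j$. Both $C_0$ and $C_0+V$ have the usual symmetries and are uniformly positive on strains. We assume neither isotropy nor small $V$. The stress exerted by a defect is
\begin{equation}
\sigma_j(j+y)=\sigma^+_{\mu_j}(y)+\tau_j\,\sigma^-_{\mu_j}(y),
\end{equation}
where $\mu_j$ is one of finitely many orientations and $\tau_j=\pm1$. The tensors $\sigma^+$ and $\sigma^-$ are symmetric, square integrable on the core, and respectively even and odd in $y$. The model of Ref.~\cite{SS08} is the point limit of the case $V=0$, with $\sigma^+$ containing its couplings $\eta,\gamma$ and $\sigma^-$ its coupling $\zeta$.

We call an even stress on one core an $S$ mode, and an odd one a $\tau$ mode. When discussing random fields we take the frozen states $(\mu_j,\tau_j)$ to be independent and uniformly distributed. The results on pair interactions do not use this assumption.

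We write $(f,g)=\int f:g$, and $\langle\cdot\rangle$ for the disorder average. The constants in $\lesssim$ do not depend on $x$ or on the separation $R$. We write $X=\OP(s)$ if for each $\delta>0$ there is such a constant $c_\delta$ with $|X|\le c_\delta s$ outside an event of probability $\delta$.

\subsection{Eliminating the displacement field}

Let $\Gamma\sigma$ be the strain of the finite-energy solution of $\dv(Ce-\sigma)=0$. The operator $\Gamma$ is self-adjoint and bounded on $L^2$, uniformly in the configuration. Minimizing (\ref{H}) gives exactly $-\frac12\sum_{ij}n_in_j(\sigma_i,\Gamma\sigma_j)$. Two modes $f$ and $f'$, at sites $0$ and $\bR=R\bn$, thus have an energy $-U$ times the product of their Ising variables, with
\begin{equation}
U=(f',\Gamma f).
\end{equation}
This coupling depends on the positions of all the other defects. As in Ref.~\cite{SS08}, the elimination is static, and tunneling terms are simply carried along.

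Let $\Gamma_{kl}$ be the block of $\Gamma$ between cores $k$ and $l$. Let $\Gamma^F$ be the response when only the cores in a finite set $F$ are present, and put $V_F=\sum_{j\in F}V_j$. The pure host has response $\Gamma^0$. Away from the diagonal its kernel is $K_{\alpha\beta\gamma\delta}=-\partial_\beta\partial_\delta G_{\alpha\gamma}$, symmetrized in each index pair, where $G$ is the host Green function. The kernel $K$ is even and homogeneous of degree $-3$, and its angular average is zero.

If adding a mismatch $W$ changes $\Gamma$ into $\tilde\Gamma$, then
\begin{equation}
\tilde\Gamma=\Gamma-\tilde\Gamma W\Gamma=\Gamma-\Gamma(W-W\tilde\Gamma W)\Gamma .
\label{dyson}
\end{equation}
The bracket is bounded and supported on the added cores. Starting from $\Gamma^F$ and adding all the other defects, we get for an occupied set $F$ and $k,l\in F$
\begin{equation}
\|\Gamma_{kl}-\Gamma^F_{kl}\|\lesssim\vartheta_F\equiv\sum_{m\notin F}n_m\,{\rm dist}(m,F)^{-6},
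\label{near}
\end{equation}
with a constant depending on the size of $F$.

A stress $g$ on a single core is dressed by that core into $\hat g=g-V\Gamma^{\{0\}}g$, so that $\Gamma^{\{0\}}g=\Gamma^0\hat g$. This map is invertible and preserves parity. The dressed form of $Ve$ is $te$, where $t=V-V\Gamma^{\{0\}}V$. The polarizability $\alpha$ is the symmetric map $\alpha E=\int tE$ on constant strains. An isolated mode produces the far field
\begin{align}
S:\quad&\Gamma^0\hat f=K({\bf r})P+O(r^{-4}), && P=\int\hat f,\nonumber\\
\tau:\quad&\Gamma^0\hat f=\psi({\bf r})+O(r^{-5}), && \psi=-\partial_\gamma K\,Z_\gamma,\quad Z_\gamma=\int y_\gamma\hat f ,
\label{multi}
\end{align}
and these expansions may be differentiated. The field $\psi$ is odd and of degree $-4$. Taking a site $m\to\infty$ in (\ref{dyson}) and (\ref{near}), we find that a $\tau$ mode with one neighbour has the dipole
\begin{equation}
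p^{m}\equiv\int\big(f-V_F\Gamma^Ff\big)=-\alpha\psi(m)+O(|m|^{-5}),\qquad F=\{0,m\}.
\label{pm}
\end{equation}

For statements that something does not vanish we shall assume
\begin{equation}
\alpha\ \text{is invertible},\qquad \psi\not\equiv0 .
\label{N}
\end{equation}
The first condition holds if the core is uniformly stiffer than the host, since then $t=(V^{-1}+\Gamma^0)^{-1}>0$ on the core. It also holds if the core is uniformly softer, since then $t\le V<0$. The second says that the mode has an $R^{-4}$ field in the first place.

\subsection{A bound on the response}

All higher orders will be controlled by one estimate, which is a version of the annealed bounds of Conlon, Giunti and Otto \cite{CGO}. We give a short derivation along their lines. Call a displacement \emph{free} in a region if $\dv Ce=0$ there, and let $D_r$ be the ball of radius $r$ about the origin.

Consider the map which restricts gradients of free displacements from $D_{2r}$ to $D_{3r/2}$. Caccioppoli's inequality bounds the restricted gradient by $r^{-1}\|u-\bar u\|_{L^2(D_{2r})}$, where $\bar u$ is the average of $u$. By Weyl's law for the Neumann Laplacian, the $n$-th singular value of the map is therefore $O(n^{-1/3})$. Restricting once more, to $D_r$, gives singular values $O(n^{-2/3})$, which are square summable. By duality, the map from a stress in $D_r$ to its displacement gradient outside $D_{2r}$ has bounded Hilbert--Schmidt norm.

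Let $Y_j(r)$ be the largest value of $\|\nabla u\|_{L^2(|y-j|>r)}$ produced by a stress of unit norm on $B_j$. We have just shown that $\sum_{B_j\subset D_r}Y_j(3r)^2\lesssim1$. All terms have the same average, so
\begin{equation}
\langle Y_j(r)^2\rangle\lesssim r^{-3}.
\label{Y}
\end{equation}

Now let $u$ be produced by $f$ at the origin, and let $v$ be free in $D_{R/2}$. Take a cutoff $\chi(y/R)$ equal to one in $D_{R/4}$ and supported in $D_{R/2}$. Testing the equation for $u$ with $\chi v$, and that for $v$ with $\chi u$, gives Betti's identity
\begin{equation}
(f,e(v))=\int\big[v\cdot Ce(u)-u\cdot Ce(v)\big]\cdot\nabla\chi .
\label{betti}
\end{equation}
Constants may be subtracted from $u$ and $v$. Poincar\'e's inequality on the annulus then gives $\|\Gamma_{0\bR}\|\lesssim Y_0(R/4)Y_\bR(R/4)$, and hence
\begin{equation}
\langle\|\Gamma_{kl}\|\rangle\lesssim(1+|k-l|)^{-3}.
\label{green}
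\end{equation}

This remains true if we condition on a bounded number of sites being occupied. Indeed, by (\ref{dyson}), filling site $m$ changes $\Gamma_{kl}$ by at most a constant times $\|\Gamma_{km}\|\,\|\Gamma_{ml}\|$. One of these factors spans a distance at least $|k-l|/2$, and the other is bounded.

\section{Effective Hamiltonian: Arbitrary Concentration}

Here $x$ is fixed. We use three standard facts, which hold almost surely. (A random shift of the lattice makes the medium stationary under all translations.)

(i) For each matrix $E$ there is a free displacement $v_E$ whose gradient is stationary and square integrable with mean $E$. The rescaled field $L^{-1}v_E(Lz)$ tends to $Ez$, weakly in $H^1_{\rm loc}$ and modulo constants \cite{JKO}.

(ii) The moduli $C(Lz)$ H-converge to constant positive moduli $\bar C$. That is, on any open set, a weak $H^1$ limit of free displacements is free for $\bar C$, and the stresses converge weakly. This property is local \cite{JKO}.

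(iii) A displacement which is free everywhere and grows at most linearly in mean square is some $v_E$ plus a constant (Ref.~\cite{GNO}, Corollary 1). Thus the effect on $v_E$ of changing finitely many sites is the finite-energy correction given by $\Gamma$.

\subsection{Dressed dipoles}

The dipole $p$ of a mode is its coupling to a macroscopic strain,
\begin{equation}
p:E=(f,e(v_E)).
\label{p}
\end{equation}
We first recover, in the form we need, the far-field law of Ref.~\cite{BGO1}. Let $\bar G$ and $\bar K$ be the kernels belonging to $\bar C$.

Let $u$ be produced by $f$, and put $u_L(z)=L^2u(Lz)$. By (\ref{Y}), $\langle\int_{|z|>s}|\nabla u_L|^2\rangle\lesssim s^{-3}$ for all $s>0$. Therefore $N_L=\int\min(|z|^4,|z|^2)|\nabla u_L|^2$ has a bounded average.

Fix a sample, and a sequence $L\to\infty$ along which $N_L$ is bounded. By (ii), a subsequence of $u_L$ converges, modulo constants, to a field $u_\infty$ which is free for $\bar C$ away from the origin. Interior estimates give $|\nabla u_\infty|\lesssim|z|^{-7/2}$ near zero and $|\nabla u_\infty|\lesssim|z|^{-5/2}$ at infinity. Such a field is a constant plus a finite sum of derivatives of $\bar G$, and these two bounds allow only first derivatives. So $u_\infty$ is the field of a point dipole.

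To identify this dipole, take $v=v_E$ in (\ref{betti}) with a cutoff at scale $L$. Each term on the right is the product of a strongly convergent displacement and a weakly convergent stress. We may thus pass to the limit, and we find that the dipole is $p$.

The limit is the same for all such sequences, and $N_L$ exceeds $\Lambda$ with probability $O(1/\Lambda)$. Hence the convergence holds in probability on every annulus, in $L^2$ for the displacement and in $H^{-1}$ for the stress. By stationarity the same is true for the mode at $\bR$, whose dipole we call $p'$. Inserting both fields in (\ref{betti}), with $L=R$, we obtain
\begin{equation}
R^3U-p':\bar K(\bn):p\ \longrightarrow\ 0\qquad\text{in probability as }R\to\infty .
\label{far}
\end{equation}

\subsection{The dipole of an inversion mode}

For a $\tau$ mode, symmetry makes $\langle p\rangle$ vanish, and (\ref{far}) would be empty if $p$ itself vanished. We now exclude this, assuming (\ref{N}). Let $\mathcal P$ be the smallest linear space of matrices which contains $p$ almost surely. Changing finitely many sites preserves events of probability zero. So for almost every sample, $p\in\mathcal P$ also holds after any finite change which leaves the origin occupied.

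Remove all defects within a distance $L$ of the origin. This changes $v_E$ by a field of energy $O(L^3)$, by the ergodic theorem. After rescaling by $L$, the moduli H-converge to $C_0$ inside the unit ball and to $\bar C$ outside. The rescaled $v_E$ therefore converges to the solution of Eshelby's problem for a sphere. Its strain inside the ball is uniform and equal to $ME$, with $M$ an invertible linear map \cite{Esh}. The convergence is smooth inside the ball, since the moduli there are constant.

Now put back two defects, $F=\{0,m\}$. By (\ref{dyson}), $p:E$ is the pairing of $f-V_F\Gamma f$ with the strain in the empty cavity. By (\ref{near}) it tends to $p^m:ME$ as $L\to\infty$. Thus $M^Tp^m\in\mathcal P$ for every $m$. Letting $m\to\infty$ in (\ref{pm}), we get $M^T\alpha\psi(\bn)\in\mathcal P$ for every $\bn$.

The matrices $\psi(\bn)$ span at least two dimensions. For if $\psi=g(y)A$ with a fixed $A\ne0$, equilibrium gives $(C_0A)\nabla g=0$. Then $g$ is constant along some direction, and its decay forces $g=0$, contrary to (\ref{N}). So $\dim\mathcal P\ge2$. Since the determinant of a $3\times3$ matrix is odd, $\mathcal P$ contains a singular matrix $A\neq0$.

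If $A:\bar K(\bn):A$ vanished for all $\bn$, its Fourier symbol $(Aq)\cdot\bar G(q)(Aq)$ would be constant. But this symbol is zero on the kernel of $A$ and positive elsewhere. By bilinearity, there are then two points $p,p'$ in the support of the distribution of $p$ for which $p':\bar K(\bn):p\not\equiv0$. This function of $\bn$ is analytic, so it is non-zero almost everywhere.

Finally, $p$ can be approximated by functions of finitely many $n_j$, so the dipoles of distant defects become independent. For two $\tau$ modes of the same orientation, and every $0<x<1$, we conclude that
\begin{equation}
R^3U^{\tau\tau}\to p':\bar K(\bn):p\ \ \text{in law},\qquad
{\rm Prob}\big(p':\bar K(\bn):p\neq0\big)>0\ \ \text{for almost all }\bn,
\label{nonzero}
\end{equation}
where $p$ and $p'$ are independent copies. The $R^{-5}$ law is thus not the asymptotic one at any concentration in this range.

\subsection{The volume term}

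The dipoles also fix the volume random field of Ref.~\cite{SS08}. Suppose that the volume term has the form $VE_\eta$ with a constant strain $E_\eta$, as it does for a uniform isotropic core whose bulk modulus differs from that of the host. The uniform strain $E_\eta$ then gives the uniform stress $C_0E_\eta$, and so is an equilibrium; this is Levin's argument \cite{Lev}. The solution with zero mean strain is $E_\eta-e(v_{E_\eta})$. The field which it exerts on any mode is therefore exactly $(\int f-p):E_\eta$, at all $x$. For a $\tau$ mode this is $-p:E_\eta$.

\section{Inversion Modes at Low Concentration}

\subsection{Interactions involving the $\tau$ modes}

We now take $x$ small and $R\ge10$, with $x\ln R\le1$, and define
\begin{equation}
\beta=x^{4/3}+R^{-1},\qquad \epsilon=x^{1/3}+R^{-1}+x\ln R .
\end{equation}

We need a preliminary estimate. Condition on at most four sites being occupied, with mutual distances at least $D$, and let two of them, $k$ and $l$, be a distance $r$ apart. For stresses $g$ on $B_k$ and $g'$ on $B_l$, Eq.~(\ref{dyson}) gives
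\begin{equation}
(g',\Gamma g)=(g',e)-\sum_{m\ne k}n_m(g',\Gamma V_me),\qquad e=\Gamma^0\hat g .
\label{one}
\end{equation}
The term $m=l$ combines with the first to give $(g'-V_l\Gamma g',e)$. By (\ref{near}) this equals $(\hat g',e)$, up to a mean error $O(r^{-3}(x+D^{-6}))$. By (\ref{green}), each other term has mean size $O(|l-m|^{-3}|m-k|^{-3})$ times its occupation probability. Summing over $m$,
\begin{equation}
\Big\langle\sup_{\|g\|=\|g'\|=1}\big|(g',\Gamma g)-(\hat g',\Gamma^0\hat g)\big|\Big\rangle\lesssim r^{-3}\big(x\ln2r+D^{-3}\big).
\label{few}
\end{equation}
In particular $U^{SS}=P':K(\bR):P+R^{-3}\OP(\epsilon)$.

Now let $f$ be a $\tau$ mode at the origin, let $e=\Gamma^0\hat f$, and let $e_k$ be the restriction of $e$ to $B_k$. Define
\begin{equation}
d=-\sum_{k\neq0}n_k\,\alpha\psi(k),\qquad Q=\sum_{0<|k|\le R/3}n_k\,te_k .
\label{d}
\end{equation}
Primed symbols denote the same objects for the mode at $\bR$.

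Put $\lambda=c\,x^{-1/3}$. With probability $1-O(c^3)$ there is no other defect within $\lambda$ of $0$ or $\bR$. We work on this event, letting constants depend on $c$. We then bound errors by their means, using occupation weights $\rho_k$ equal to $1$ at $0$ and $\bR$, to $0$ at the excluded sites, and to $x$ elsewhere. With $k\ne0$ throughout,
\begin{equation}
\sum\frac{\rho_k}{|k|^4}\lesssim\beta,\qquad
\sum\frac{\rho_k}{|k|^5}+\frac1R\sum_{|k|\le R/3}\frac{\rho_k}{|k|^3}+\sum_{|k|>R/3}\frac{\rho_k}{|k|^4}\lesssim\beta\epsilon .
\label{sums}
\end{equation}
Since $\int te_k=\alpha\psi(k)+O(|k|^{-5})$, it follows that
\begin{equation}
(Q,\Phi)=-d:\Phi(0)+\OP(\beta\epsilon),
\label{Q}
\end{equation}
uniformly over fields with $|\Phi|+R|\nabla\Phi|\lesssim1$ on $D_{R/3+1}$. The three terms in (\ref{sums}) bound, respectively, the multipole error, the variation of $\Phi$, and the tail of $d$.

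\subsubsection{The $S\tau$ interaction}

Let $f'$ be an $S$ mode, and apply (\ref{one}) to $f$ and $f'$. As before, the direct term and the term at $\bR$ give $(\hat f',e)$, here with mean error $O(R^{-4}(x+R^{-6}))$. By (\ref{multi}), $(\hat f',e)=P':\psi(\bR)+O(R^{-5})$.

For the sites $|k|\le R/3$ we use (\ref{few}) with $D=\lambda$. They contribute $-(\hat f',\Gamma^0Q)$, with mean error $O(R^{-3}\beta\epsilon)$, and this is evaluated by (\ref{Q}). By (\ref{green}), the remaining sites contribute at most a constant times $x\sum_{|k|>R/3}|k|^{-4}|k-\bR|^{-3}\lesssim xR^{-4}\ln R$. Therefore
\begin{equation}
U^{S\tau}=P':\psi(\bR)+P':K(\bR):d+R^{-3}\beta\,\OP(\epsilon).
\label{St}
\end{equation}

\subsubsection{The $\tau\tau$ interaction}

Now let $f'$ be a $\tau$ mode. Applying (\ref{dyson}) at both ends, and using $\hat f'=f'-V_\bR e'$, gives the exact identity
\begin{equation}
U=(\hat f',e)-\sum_{k\ne0,\bR}n_k(e',V_ke)+\sum_{k\ne0,\ l\ne\bR}n_kn_l\,(V_le',\Gamma V_ke).
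\label{two}
\end{equation}
The first term is $Z'_\gamma:\partial_\gamma\psi(\bR)+O(R^{-6})$. We divide the rest into three groups.

(a) The single sum and the terms $k=l$ together give $-\sum_kn_k(e'_k,(V-V\Gamma_{kk}V)e_k)$. By (\ref{near}), replacing the operator by $t$ costs on average
\[
\sum_{k\ne0,\bR}\rho_k|k|^{-4}|k-\bR|^{-4}(x+\lambda^{-6})\lesssim xR^{-4}\beta .
\]
Sites farther than $R/3$ from both ends contribute $O(xR^{-5})$. What remains is $-(Q,e')-(Q',e)$. By (\ref{Q}) this equals $d:\psi'(-\bR)+d':\psi(\bR)+R^{-4}\OP(\beta\epsilon)$.

(b) Take the terms with $|k|\le R/3$ and $|l-\bR|\le R/3$. The four sites $0,k,l,\bR$ are at least $\lambda$ apart. By (\ref{few}) and (\ref{sums}) these terms sum to $(Q',\Gamma^0Q)$, with mean error $O(R^{-3}\beta^2\epsilon)$. Applying (\ref{Q}) at each end gives $d':K(\bR):d+R^{-3}\OP(\beta^2\epsilon)$.

(c) In all other terms $k\ne l$, and by symmetry we may suppose $|k|>R/3$. We use (\ref{green}). For fixed $l\ne\bR$ with $\rho_l\ne0$,
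\[
\sum_{|k|>R/3,\ k\ne l}\rho_k|k|^{-4}|k-l|^{-3}\lesssim R^{-4}\big(x\ln R+|l-\bR|^{-3}\big)\lesssim R^{-4}\epsilon .
\]
Here the second term comes from $k=\bR$, and we used $|l-\bR|\ge\min(\lambda,R)$. Summing against $\rho_l|l-\bR|^{-4}$ gives $O(R^{-4}\beta\epsilon)$.

Since $R^{-1}\le\beta$, all these errors have the same bound, and we arrive at
\begin{equation}
U^{\tau\tau}=Z'_\gamma:\partial_\gamma\psi(\bR)\;+\;\big[d':\psi(\bR)-d:\psi'(\bR)\big]\;+\;d':K(\bR):d\;+\;R^{-3}\beta^2\,\OP(\epsilon).
\label{tt}
\end{equation}
The three terms fall off as $R^{-5}$, $R^{-4}$ and $R^{-3}$.

The first terms of (\ref{St}) and (\ref{tt}) are those of Ref.~\cite{SS08}, with dressed couplings. In comparing angular factors, note that the tensor $F^a$ of that paper has 15 terms, whereas its third linear relation counts 12. With 15, its coefficients $(a,b,c)$ become $\pi^2(3,-15,105)$.

\subsection{Random fields and dipoles}

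Let $w$ be the stationary strain with mean $E$ in the presence of all the frozen stresses. The bias of the mode $f=\sigma^-_{\mu_0}$ is the field acting on $\tau_0$, namely $b=(f,w-\tau_0\Gamma f)$ at $E=0$. A mean strain $E$ changes it to $b+p:E$. Averages involving $b$ and $p$ are taken at a fixed $\mu_0$, with the origin occupied.

\subsubsection{The local strain}

We first show that multiple scattering changes $w$ by much less than $x^{4/3}$. Let $\|\cdot\|_s$ be the $L^s$ norm over the disorder and one unit cell. An isolated defect carries the net stress $\Pi_k=\hat\sigma_k-tE$, which solves $\Pi_k=\sigma_k-V_k(E+\Gamma^0\Pi_k)$. Define
\begin{equation}
w_1=E-x\bar w+\sum_kn_k\Gamma^0\Pi_k ,
\label{w1}
\end{equation}
summing over growing balls, with the constant $\bar w$ chosen so that $w_1$ has mean $E$. The sum converges in mean square, because its variances are summable and $K$ has zero angular average. Moving the centre of the balls changes only a boundary layer, whose contribution vanishes, so $w_1$ is stationary.

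On an occupied core $j$ write $w_1=E+\Gamma^0\Pi_j+h$. The field $h$ is independent of site $j$, and its mean and variance are $O(x)$. With ${\cal V}=C-C_0$, we therefore have $\|{\cal V}h\|_2\lesssim x$. By construction $\dv(Cw_1-\sigma)=\dv({\cal V}h)$. The energy estimate for stationary fields then gives $\|w-w_1\|_2\lesssim x$.

The exact net stress $\sigma-{\cal V}w$ differs from $\sum n_k\Pi_k$ by $\delta\Pi=-{\cal V}(w-w_1+h)$. This has $\|\delta\Pi\|_2\lesssim x$, and it is supported on a volume fraction less than $x$. By H\"older's inequality,
\[
\|\delta\Pi\|_{10/9}\lesssim x^{2/5}\,\|\delta\Pi\|_2\lesssim x^{7/5}.
\]
Now $w-w_1$ is the zero-mean host response to $\delta\Pi$. That response is a smooth Fourier multiplier of degree zero. Such multipliers are bounded on $L^s(\mathbb R^3)$ for $1<s<\infty$, and by transference \cite{CW} also on stationary fields in the norm $\|\cdot\|_s$. So $\|w-w_1\|_{10/9}\lesssim x^{7/5}$.

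Any fixed ball is empty of defects with probability tending to one, and there $w-w_1$ obeys the interior estimates of the host. Hence, uniformly on any fixed bounded region,
\begin{equation}
w=w_1+\OP(x^{7/5}).
\label{super}
\end{equation}

To use this at a defect, let $F\ni0$ be a fixed occupied set. Let $\sigma_F$ be the sum of its stresses, omitting $\tau_0f$. Let $w^c$ (at $E=0$) and $w^c_E$ (at $\sigma=0$) be the strains with $F$ emptied. Then, exactly,
\begin{equation}
b=(\Gamma f,\sigma_F)+(f-V_F\Gamma f,\,w^c),\qquad p:E=(f-V_F\Gamma f,\,w^c_E).
\label{cav}
\end{equation}
The emptied sample is a random sample conditioned on an event of probability $(1-x)^{|F|}\to1$, so (\ref{super}) applies to it. Also $\vartheta_F=\OP(x^2)$, as one sees by excluding defects closer than $\lambda$. By (\ref{near}) we may replace $\Gamma$ by $\Gamma^F$ in (\ref{cav}) with an error of this size.

\subsubsection{Typical defects}

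Take $F=\{0\}$. The first term of $b$ then vanishes by parity, and $\hat f$ does not couple to a constant strain. Put $P_\nu=\int\hat\sigma^+_\nu$. Using (\ref{multi}), (\ref{super}) and $\sum n_k|k|^{-5}=\OP(x^{5/3})$, we get
\begin{equation}
p=d+\OP(x^{7/5}),\qquad b=\sum_{k\ne0}n_k\,P_{\mu_k}:\psi(k)+\OP(x^{7/5}).
\end{equation}

The sums now have independent terms. For a real number $s$ and a symmetric matrix $T$, put $g_\nu=(sP_\nu-\alpha T):\psi$. The characteristic function of the scaled sums is
\[
\prod_{k\ne0}\Big[1+x\,\overline{\big(e^{ig_\nu(x^{1/3}k)}-1\big)}\Big],
\]
where the bar is the average over orientations $\nu$. Its logarithm tends to the integral $\int\overline{(e^{ig_\nu(z)}-1)}\,d^3z$, by convergence of Riemann sums with an integrand bounded by a multiple of $\min(1,|z|^{-4})$. Since $g_\nu$ is odd and of degree $-4$, we obtain
\begin{equation}
\lim_{x\to0}\ln\Big\langle e^{\,ix^{-4/3}(sb+T:p)}\Big\rangle
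=-c_*\int d\Omega_\bn\ \overline{\big|(sP_\nu-\alpha T):\psi(\bn)\big|^{3/4}},
\label{stable}
\end{equation}
with $c_*=\int_0^\infty(1-\cos r^{-4})\,r^2dr\approx0.46$. This is a symmetric stable law of index $3/4$, and it contains all the correlations between bias and dipole. Under (\ref{N}) the limiting dipole is almost surely non-zero.

\subsubsection{Close pairs}

The tunneling strength is proportional to the density of modes at small bias, weighted by the square of their strain coupling \cite{SS13}. We therefore consider
\begin{equation}
{\cal W}(\Delta)=\frac{x}{2\Delta}\,\big\langle|p|^2\,{\bf 1}(|b|\le\Delta)\big\rangle .
\end{equation}
Typical values would suggest ${\cal W}\sim x\cdot x^{8/3}/x^{4/3}=x^{7/3}$. But the law (\ref{stable}) has no second moment, so rare configurations must be examined. We fix a large $L$, classify samples by the number of neighbours within $L$ of the origin, and let $x\to0$. The energy estimate gives $\|e(v_E)-E\|_2^2\lesssim x|E|^2$, and the same bound holds locally for $w_E^c$.

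\emph{No neighbour.} By (\ref{near}) and (\ref{cav}), $p:E=(\hat f,w^c_E-E)+O(\vartheta_F\|w_E^c\|_{L^2(B_0)})$. The first term involves only the gradient of $w^c_E$. By interior estimates in the empty ball, its mean square is $O(x/L^2)$. Since $\vartheta_F\lesssim L^{-3}$ and $\langle\vartheta_F\rangle\lesssim xL^{-3}$, the second term has mean square $O(x/L^6)$. These samples contribute $O(x/L^2)$ to $\langle|p|^2\rangle$.

\emph{Two or more neighbours.} At fixed $L$ this has probability $O(x^2)$. By (\ref{cav}) the conditional mean of $|p|^2$ is bounded, so the contribution is $O(x^2)$.

\emph{One neighbour, at $m$.} This has probability $x(1+o(1))$. Take $F=\{0,m\}$ in (\ref{cav}). Then $p\to p^m$ in mean square, and by (\ref{super})
\begin{equation}
b=b^m+x\,p^m:X+\OP(x^{4/3}),\qquad X=\frac1x\sum_{k\notin F}n_kK(k)P_{\mu_k}-\bar w ,
\end{equation}
where $b^m=(\Gamma^Ff,\sigma_F)$ is the bias of the isolated pair.

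The limiting law of $p^m:X$ follows from the same product formula, now with $g_\nu=s\,p^m:K:P_\nu$, which has degree $-3$. We cut the sum off at $|k|=\Lambda x^{-1/3}$; the remainder has variance $O(\Lambda^{-3})$ and a mean tending to zero. The radial integral of $\cos g_\nu-1$ tends to $-(\pi/6)|g_\nu(\bn)|$ as $\Lambda\to\infty$. The imaginary part is linear in $s$ in the limit, because $\int g_\nu\,d\Omega=0$. Thus $p^m:X$ tends to a shifted Cauchy variable $\xi_m$, of half-width
\begin{equation}
\kappa_m=\frac\pi6\int d\Omega_\bn\ \overline{|p^m:K(\bn):P_\nu|}.
\end{equation}

In a window of width $\Delta=\delta x$, only pairs with $b^m=0$ survive the limit. Let $\theta_m$ be the fraction of the neighbour's states for which this happens. Adding the three cases and letting $L\to\infty$, we find
\begin{equation}
\lim_{x\to0}\frac{\langle|p|^2\rangle}{x}=\sum_{m\ne0}|p^m|^2,\qquad
\lim_{x\to0}\frac{{\cal W}(\delta x)}{x}=\frac1{2\delta}\sum_{m\ne0}\theta_m\,|p^m|^2\,{\rm Prob}(|\xi_m|\le\delta).
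\label{W}
\end{equation}
The sums converge by (\ref{pm}). The second limit holds for all $\delta>0$, apart from at most countably many values which can arise if some $\kappa_m=0$.

Mirror symmetry makes the second sum positive. Take an isotropic host with density $\rho$ and sound speeds $c_l,c_\perp$, and isotropic cores obeying (\ref{N}). Let the defect axis ${\bf a}$ be one of the three cubic axes, with $\hat\sigma^+\propto\eta{\bf 1}+\gamma\,{\bf aa}\ne0$ and $\hat\sigma^-\propto({\bf a}\cdot y)\,{\bf aa}$, normalized so that $Z_\gamma=\zeta a_\gamma{\bf aa}$. Let the central defect lie along axis 3, and put its neighbour at $m=(r,0,0)$.

The mode $f$ is odd under $y_3\to-y_3$. If the neighbour lies along axis 1 or 2, all of $\sigma_F$ is even under this reflection. So $b^m=0$ for these states, and $\theta_m\ge2/3$. The reflections in $y_2$ and $y_3$ make $p^m$ a pure $13$ shear. With $\omega=1-c_\perp^2/c_l^2$, Kelvin's function is $G_{\alpha\beta}=(\delta_{\alpha\beta}/r-\frac\omega2\partial_\alpha\partial_\beta r)/4\pi\rho c_\perp^2$, and
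\begin{equation}
\psi_{13}(m)=\frac\zeta2\big(\partial_3^3G_{13}+\partial_1\partial_3^2G_{33}\big)=\frac{3\zeta(1-3\omega)}{8\pi\rho c_\perp^2r^4}.
\end{equation}
For any positive Poisson ratio $\omega>1/2$, so $p^m\ne0$ for large $r$. Moreover the symbol of $p^m:K:P$, for a diagonal $P\ne0$ and a unit vector $q$, is proportional to $q_1q_3(P_{11}+P_{33}-2\omega\,q\cdot Pq)$. This is not constant, so $\kappa_m>0$. Hence ${\cal W}(\delta x)/x$ has a strictly positive limit for every $\delta>0$.

\subsection{The low-energy Hamiltonian}

With the orientations frozen, the inversion modes are described by
\begin{equation}
H_{\rm eff}=-\sum_j\big(\Delta_j\hat\tau^x_j+h_j\hat\tau^z_j\big)-\sum_{i<j}U^{\tau\tau}_{ij}\hat\tau^z_i\hat\tau^z_j .
\end{equation}
Here $\Delta_j$ is a tunneling amplitude and $h_j$ is the field of the even stresses. The derivation of (\ref{stable}) applies unchanged to $(h_j,p_j)$, since the odd stresses did not enter at leading order.

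The coupling is given by (\ref{tt}), in which $d$ and $d'$ are of order $x^{4/3}$. They become independent for $R\gg x^{-1/3}$, since by (\ref{sums}) they are then determined by disjoint regions. The three terms of (\ref{tt}), and the two terms of (\ref{St}), are all comparable at
\begin{equation}
R_*\sim x^{-4/3}.
\end{equation}
For $\bR=x^{-4/3}{\bf r}$, the quantity $x^{-20/3}U^{\tau\tau}$ converges in law to the three-term expression in (\ref{tt}) evaluated at ${\bf r}$. In it $d$ and $d'$ are independent, with the law (\ref{stable}) at $s=0$. The relative size of the remainder in (\ref{tt}) is there $\OP(x^{1/3})$.

\section{Summary and Remarks}

We have found the elastic couplings between tunneling defects to all orders, in a solid whose moduli are changed by the defects themselves. The $R^{-3}$ law proposed in Ref.~\cite{SS13} holds for $\tau$ modes at long distances, with non-zero amplitude, for every $0<x<1$. In a dilute crystal the laws (\ref{old}) nevertheless hold, for a typical pair of modes, out to $R_*$, a range which contains of order $x^{-3}$ defects.

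This has two consequences. First, the mean defect spacing is well inside $R_*$. The typical bias is therefore set by the direct $R^{-4}$ term and scales as $x^{4/3}$; the estimate $x^{7/3}$ of Ref.~\cite{SS13} is the size of the induced term alone. Second, for biases of order $x$ the weighted density ${\cal W}$ is at most linear in $x$, and is exactly linear when symmetric pairs exist. In this model, then, the $\tau$ modes of a dilute crystal do not have a universal tunneling strength, and its value cannot be found from typical defects.

The derivations have definite limits. The medium is harmonic, and the mismatch $V$ does not depend on the state of the defect. Our mechanism for breaking inversion symmetry need not give the same prefactor as the third-order term of Ref.~\cite{SS13}. Equations (\ref{St}) and (\ref{tt}) are informative only for $x\ln R\ll1$; beyond this exponentially large distance we have only the fixed-$x$ result (\ref{far}). Equations (\ref{stable}) and (\ref{W}) assume independent frozen states, and correlations built up during freezing could change them. Retardation, electric dipole forces and the tunneling dynamics have not been treated.

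\end{document}
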